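\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

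\title[Growth exponents and integral points]
{Growth exponents and integral points:\\ a family of affine varieties\\ with irrational asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  For all real algebraic numbers $a>0$ and $b$, we construct a smooth, geometrically integral affine variety over $\Q$ with $(c+o(1))B^a(\log B)^b$ integral points of height at most $B$ on each nonempty open subset, so neither exponent in a formula of Manin type needs to be rational. We also determine the set of all growth exponents of affine varieties: it consists of the nonnegative upper limits of computable sequences of rational numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Can a system of polynomial equations have about $B^{\sqrt2}$ integer solutions of size at most $B$? For a locally closed, possibly reducible subvariety $V\subset\A^d_\Q$, write $V(\Z)=V(\Q)\cap\Z^d$ and consider the counting function
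\[
  N_V(B)=\#\{\bx\in V(\Z)\mid H(\bx)\le B\},\qquad H(\bx)=\max\{1,|x_1|,\dots,|x_d|\}.
\]
Under suitable hypotheses, its behavior is known for complete intersections in many variables~\cite{Bir62}, for symmetric varieties~\cite{DRS93}, and for partial equivariant compactifications of vector groups and tori~\cite{CLT12,San23}. Away from accumulating subsets, the answer has the shape
\begin{equation}\label{eq:shape}
  N_V(B)\sim cB^a(\log B)^b
\end{equation}
with a rational number $a$ and an integer $b$. Batyrev and Manin~\cite{BM90} predict the same shape for rational points on Fano varieties, and Chambert-Loir and Tschinkel~\cite{CLT10} establish it for volumes of height balls.

Much less is known about general affine varieties. The most unusual exponents found so far belong to the Markoff--Hurwitz equations. By work of Baragar~\cite{Bar98} and Gamburd, Magee, and Ronan~\cite{GMR19}, the hypersurface $x_1^2+\dots+x_4^2=4x_1x_2x_3x_4$ satisfies~\eqref{eq:shape} with $a=0$ and $2.430<b<2.477$. Silverman~\cite{Sil95} asked whether such exponents are irrational, and this is not known. To our knowledge, no affine variety has been shown to have an irrational exponent, either of $B$ or of $\log B$. In this article, we show that both can be irrational, and we find all possible exponents of $B$.

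\subsection{Exponents in the counting problem for integral points}

The \emph{growth exponent} of $V$ is
\[
  a(V)=\limsup_{B\to\infty}\frac{\log N_V(B)}{\log B},
\]
with $a(V)=-\infty$ if $V(\Z)$ is empty. If $V(\Z)$ is infinite, it is the abscissa of convergence of the height zeta function. Call a real number \emph{limsup-computable} if it is the upper limit of a computable sequence of rational numbers (see~\cite{ZW01}). Algebraic numbers and $\pi$ have this property, and so do some noncomputable numbers, such as the sum of $2^{-j}$ over all $j$ in the halting set.

\begin{theorem}\label{thm:exponents}
  For a real number $a$, the following are equivalent.
  \begin{enumerate}
    \item There is a subvariety $V$ of an affine space over $\Q$ with $a(V)=a$.
    \item There is a geometrically integral closed subvariety $U$ of an affine space over $\Q$ such that $a(V)=a$ for every nonempty open subset $V\subset U$.
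    \item The number $a$ is nonnegative and limsup-computable.
  \end{enumerate}
\end{theorem}

A related classical problem concerns Dirichlet series associated with polynomials. Under nondegeneracy conditions, they continue meromorphically and have rational poles, by work of Mahler~\cite{Mah28} and Essouabri~\cite{Ess97}, among others. Positivity and growth of the polynomial cannot replace these conditions.

\begin{cor}\label{cor:dirichlet}
  For every limsup-computable $a>0$, there is a polynomial $F\in\Z[x_1,\dots,x_d]$ with $F(\bx)\ge 1+x_1^2+\dots+x_d^2$ on $\R^d$ such that the series $\sum_{\bx\in\Z^d}F(\bx)^{-s}$ has abscissa of convergence $a$.
\end{cor}

\subsection{Asymptotic formulas with algebraic exponents}

For algebraic exponents, we obtain smooth varieties and asymptotic formulas.

\begin{theorem}\label{thm:main}
  Let $a$ and $b$ be real algebraic numbers such that either $a>0$, or $a=0$ and $b>1$. There are a smooth, geometrically integral closed subvariety $U$ of an affine space over $\Q$ and a constant $c>0$ such that
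  \[
    N_V(B)\sim cB^a(\log B)^b
  \]
  for every nonempty open subset $V\subset U$.
\end{theorem}

In particular, the exponents are not caused by accumulating subvarieties. The basic varieties are defined in~\eqref{eq:U}, and their leading constants are described in~\eqref{eq:constant}. They have large dimension and dominate an elliptic curve. They are therefore not log Fano and do not conflict with the conjecture of Santens~\cite{San23}. Nor does the theorem decide Silverman's question about the Markoff--Hurwitz equations themselves.

Our varieties are fibrations with finitely many integral points on each fiber, and we sum the contributions of the fibers. The base carries two solutions of a Pell equation, of sizes about $A^{n_1}$ and $A^{n_2}$. If the indices $n_1$ and $n_2$ are available as regular functions, then polynomial inequalities can force $n_2/n_1$ to be so close to $a$ that the second solution is asymptotic to the $a$-th power of the first. The fibers are built from spheres. They impose these inequalities, and they convert the size of the second solution into a number of points.

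Two ideas come from work on Hilbert's tenth problem. Recovering the index of a Pell solution from a congruence goes back to J.~Robinson~\cite{Rob52} and Matiyasevich~\cite{Mat93}. Using heights on an elliptic curve of rank one to exclude solutions whose index is too large is due to OpenAI~\cite{OAI26}, in the proof of the single-fold conjecture; see also the simplification by Cantone and Omodeo~\cite{CO26}. The resulting representation theorems do not by themselves determine a counting function. The auxiliary unknowns contribute to the height, and passing from natural numbers to integers by sums of squares changes the count by a power of $B$. We have to control both effects up to a factor $1+o(1)$ while keeping the points off proper subvarieties. The single-fold theorem itself is used only for Theorem~\ref{thm:exponents} and its corollary.

\section{A family of affine varieties}

We first construct a variety $Y$ and sets of integral points on it that are defined by inequalities. We then realize such sets as images of fibrations.

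\subsection{A fibration over an elliptic curve}

Let $E$ be the elliptic curve $y^2+y=x^3-x$. The group $E(\Q)$ is infinite cyclic and generated by $P=(0,0)$ \cite[curve 37A1]{Cre97}. The abscissa of $(x,y)+P$ is $x'=-(x+y)/x^2$, so $(x,x')$ maps $E$ birationally onto the curve
\[
  (xx'+1)^2=x+x'
\]
of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$. This curve has arithmetic genus $1$, so the map is an isomorphism. Let
\[
  C=\left\{\left(\begin{pmatrix}p&u\\q&v\end{pmatrix},\begin{pmatrix}p'&u'\\q'&v'\end{pmatrix}\right)\in\SL_2\times\SL_2\ \middle|\ (pp'+qq')^2=qq'(pq'+p'q)\right\}\subset\A^8.
\]
Sending a point to $((p:q),(p':q'))$ makes $C$ a Zariski locally trivial fibration over $E$ with fiber $\mathbb G_{\mathrm m}^2\times\A^2$. Hence, $C$ is smooth and geometrically integral.

An integral point of $C$ lies above $kP$ for a unique $k\in\Z$, its \emph{index}. The index determines each of the two first columns up to sign. Put
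\[
  Q=p^2+q^2,\quad Q'=p'^2+q'^2,\quad \rho=\frac{Q'}{Q},\quad \tau=\frac{pu+qv}{Q},\quad \tau'=\frac{p'u'+q'v'}{Q'}.
\]
By the theory of canonical heights \cite[Thm.~VIII.9.3]{Sil09}, there is a $\lambda>0$ with
\begin{equation}\label{eq:canonical}
  \log Q=\lambda k^2+O(1),\quad \log Q'=\lambda(k+1)^2+O(1),\quad \log\rho=2\lambda k+O(1).
\end{equation}
For fixed $(p,q)$, the integral solutions of $pv-qu=1$ form a progression $(u,v)+\Z(p,q)$, along which $\tau$ runs through a coset of $\Z$. The set $C(k,n)$ of integral points of index $k$ with $|\tau|,|\tau'|<n$ thus has
\begin{equation}\label{eq:Ckn}
  \#C(k,n)=16n^2+O(n)
\end{equation}
elements for $n\ge1$.

\subsection{Pell conics}

Let $T\subset\A^7$, with coordinates $A,x_1,y_1,z_1,x_2,y_2,z_2$, be defined by
\[
  x_i^2-Ax_iy_i+y_i^2=1\qquad(i=1,2).
\]
The projection to the $A$-line is smooth by Euler's identity and has a geometrically integral generic fiber, so $T$ is smooth and geometrically integral. It carries the regular functions
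\[
  n_i=y_i-(A-2)z_i.
\]

For an integer $A\ge3$, define $\Lambda_j=\Lambda_j(A)$ for $j\in\Z$ by $\Lambda_0=0$, $\Lambda_1=1$, and $\Lambda_{j+1}=A\Lambda_j-\Lambda_{j-1}$. The integral solutions of $x^2-Axy+y^2=1$ are the pairs $\pm(\Lambda_{j+1},\Lambda_j)$, and those with $0<y<x$ are the pairs $(\Lambda_{j+1},\Lambda_j)$ with $j\ge1$; see \cite[\S\,2.1]{Mat93}. By induction,
\begin{equation}\label{eq:index}
  \Lambda_j\equiv j\pmod{A-2}.
\end{equation}
Also by induction, the quotients $\Lambda_{j+1}/\Lambda_j$ with $j\ge1$ increase with $A$ and lie between $A-1/(A-1)$ and $A$. For $j\ge1$, it follows that $\Lambda_{j+1}$ increases with $A$ and that
\begin{equation}\label{eq:pell-size}
  (A-1)^j\le\Lambda_{j+1}\le A^j,\qquad \log\Lambda_{j+1}=j\log A+O(j/A^2).
\end{equation}

\subsection{Inequalities}

Let $Y=C\times C\times T\subset\A^{23}$. The quantities attached to the two copies of $C$ receive subscripts $1$ and $2$. Fix a large integer $X_0$, and let $S\subset Y(\Z)$ be the set of points satisfying
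\begin{gather}
  X_0<x_1,\qquad x_2<x_1,\qquad 0<y_i<x_i,\qquad 0<n_i<A-2,\label{eq:ineq-pell}\\
  x_1<Q_1<x_1^4,\qquad \rho_1<Q_2<\rho_1^4,\qquad \rho_2<A<\rho_2^2,\label{eq:ineq-heights}\\
  |\tau_i|<n_1,\qquad|\tau_i'|<n_1\label{eq:ineq-columns}
\end{gather}
for $i=1,2$. As $Q_i>0$, these conditions can be written as strict polynomial inequalities with integer coefficients.

\begin{lemma}\label{lem:sizes}
  If $X_0$ is large enough, then every $\by\in S$ satisfies
  \[
    (x_i,y_i)=(\Lambda_{n_i+1}(A),\Lambda_{n_i}(A))\qquad(i=1,2)
  \]
  and $H(\by)\le x_1^{O(1)}$. Moreover, with $L=\log x_1$,
  \[
    k_1\asymp L^{1/2},\qquad k_2\asymp\log A\asymp L^{1/4},\qquad n_1\asymp L^{3/4}.
  \]
\end{lemma}

\begin{proof}
  The conditions~\eqref{eq:ineq-heights} imply $\rho_1,\rho_2>1$. By~\eqref{eq:canonical}, the first of them gives $|k_1|\asymp L^{1/2}$, and $k_1$ is positive since $\rho_1>1$. In the same way, the second gives $k_2\asymp L^{1/4}$, and the third then gives $\log A\asymp L^{1/4}$.

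  By~\eqref{eq:ineq-pell}, we have $(x_i,y_i)=(\Lambda_{j_i+1},\Lambda_{j_i})$ for some $j_i\ge1$. As $2^{j_i}\le x_i\le x_1$, we obtain $j_i\le2L<A-2$. Hence, $j_i$ and $n_i$ both lie strictly between $0$ and $A-2$, and~\eqref{eq:index} shows that they are equal. Now $n_1\asymp L^{3/4}$ by~\eqref{eq:pell-size}. The bound on the height follows from these estimates, from $|z_i|\le y_i+n_i$, and from the identity $u^2+v^2=\tau^2Q+1/Q$ on $\SL_2$.
\end{proof}

Let $\alpha\in(0,1)$ be an irrational algebraic number. Let $F\in\Z[X]$ be its minimal polynomial, with the sign chosen so that $F'(\alpha)>0$, and fix rational numbers $0<\alpha_-<\alpha<\alpha_+<1$ with $F'>0$ on $[\alpha_-,\alpha_+]$. Let $S_\alpha\subset S$ be the subset on which
\begin{equation}\label{eq:ineq-alpha}
  \alpha_-<\frac{n_2}{n_1}<\alpha_+\qquad\text{and}\qquad 0<\theta<1,\quad\text{where }\theta=n_1^{3/2}F(n_2/n_1).
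\end{equation}
After squaring the last inequality and clearing denominators, these conditions are again polynomial. They imply $0<n_2-\alpha n_1\ll n_1^{-1/2}$. By~\eqref{eq:pell-size} and Lemma~\ref{lem:sizes},
\begin{equation}\label{eq:power}
  \log x_2-\alpha\log x_1=(n_2-\alpha n_1)\log A+O(n_1/A^2)\ll(\log x_1)^{-1/8}
\end{equation}
on $S_\alpha$; that is, $x_2\sim x_1^\alpha$. The second copy of $C$ serves to make $\log A$ small enough for this estimate. We shall weight the points of $S_\alpha$ by
\begin{equation}\label{eq:weight}
  \omega_\alpha=\frac{F(n_2/n_1)}{An_1^3}=\frac{\theta}{An_1^{9/2}},
\end{equation}
which is a quotient of two integer polynomials that are positive on $S_\alpha$.

\subsection{Sphere fibrations}\label{sec:spheres}

Let $X\subset\A^d$ be a closed subvariety, and let $g_1,\dots,g_r$, $h$, $f$, $\phi$, and $\psi$ be integer polynomials in $d$ variables. Let $\Sigma\subset X(\Z)$ be the set on which $g_1,\dots,g_r$ are positive. Assume that there are $c_1,c_2>0$ such that
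\begin{equation}\label{eq:assumptions}
  h\ge2,\qquad\phi,\psi>0,\qquad H\le h^{c_1},\qquad h^{c_2}\le f\le h\qquad\text{on }\Sigma.
\end{equation}
For positive integers $e_1,\dots,e_{r+1}$ and $J$ and a new variable $w$, put
\begin{gather*}
  s_i=2e_ih^2g_i-1\quad(1\le i\le r+1),\qquad\text{where}\\
  g_{r+1}=M^2-\Delta^2w^2,\qquad M=\phi f^J,\qquad\Delta=\psi\phi^6h^6(s_1\cdots s_r)^3.
\end{gather*}
With $K=7J$, and with $\norm{\bv}^2$ denoting the sum of the squares of the coordinates of $\bv\in\A^8$, let
\begin{equation}\label{eq:U}
  U=\{(\bx,w,t,\bv_1,\dots,\bv_{r+1})\in X\times\A^2\times(\A^8)^{r+1}\mid t=h^K,\ \norm{\bv_i}^2=s_i\text{ for all }i\}.
\end{equation}

\begin{lemma}\label{lem:U}
  The integers $e_i$ and $J$ can be chosen so that the following hold.
  \begin{enumerate}
    \item Every integral point of $U$ lies above $\Sigma$. Only finitely many of them have $h$ below a given bound, and all but finitely many of them have height $t$. Moreover, $M/\Delta\ge h$ on $\Sigma$.
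    \item If $X$ is smooth and geometrically integral, then so is $U$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We choose $e_1,\dots,e_r,J,e_{r+1}$ in this order. Apart from adjoining $w$ and $t$, the variety $U$ is obtained from $X$ in $r+1$ steps, each of which replaces a variety $X'$ by the hypersurface $\norm{\bv_i}^2=s_i$ in $X'\times\A^8$. This hypersurface is flat over $X'$ with geometrically integral fibers, so it is geometrically integral if $X'$ is. If $X'$ is smooth, it is smooth unless $1/(2e_i)$ is a critical value of $h^2g_i$ on $X'$. There are only finitely many critical values, which proves (2). If $X$ does not satisfy the assumption in (2), take $e_i=1$.

  At an integral point, $s_i\ge0$ forces $g_i>0$ for all $i\le r+1$. Hence, $\bx\in\Sigma$ and $|w|<M/\Delta$, and the first finiteness statement follows from $H\le h^{c_1}$. By~\eqref{eq:assumptions}, there is a $c_3$ independent of $J$ such that $H(\bx)$, $\phi$, $\Delta$, and $s_1,\dots,s_r$ are at most $h^{c_3}$ on $\Sigma$. Thus
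  \[
    M/\Delta\ge h^{c_2J-c_3},\qquad|w|\le h^{J+c_3},\qquad s_{r+1}\le2e_{r+1}h^{2(J+c_3+1)}.
  \]
  For large $J$, we therefore have $M/\Delta\ge h$, and $t=h^{7J}$ is the largest coordinate once $h$ is large.
\end{proof}

From now on, $U$ is always formed with such a choice.

\section{The leading constants}

The leading constant in Theorem~\ref{thm:main} is an integral with respect to measures that describe the distribution of the sets $S_\alpha$ in $\Zhat^{23}$. In this section, we construct these measures and show that proper subvarieties of $Y$ are negligible. Fix an irrational algebraic number $\alpha\in(0,1)$ and a real number $\gamma$; implied constants may depend on them.

\subsection{Congruence conditions}

\begin{lemma}\label{lem:congruences}
  Every integer $m\ge1$ has a positive multiple $m'$ with the following properties.
  \begin{enumerate}
    \item If $k,n\to\infty$ with $k$ in a fixed class modulo $m'$, then the proportion of $C(k,n)$ in any given class modulo $m$ converges.
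    \item On $S$, the residues of $x_i,y_i,z_i$ modulo $m$ depend only on those of $A$ and $n_i$ modulo $m'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $W_k\in\Z$ be the value at $P$ of the $k$-th division polynomial, so that $(W_1,\dots,W_4)=(1,1,-1,1)$. The standard identities \cite[Ex.~3.7]{Sil09} give $x(kP)=-W_{k-1}W_{k+1}/W_k^2$ and
  \[
    W_kW_{k-4}=W_{k-1}W_{k-3}+W_{k-2}^2,\qquad W_kW_{k-6}=W_{k-2}W_{k-4}-W_{k-3}^2.
  \]
  We recall the argument for periodicity (see \cite{War48,Rob92}). By induction, the first recurrence shows that any four consecutive terms with positive indices are pairwise coprime. Since $W_{k-4}$ and $W_{k-6}$ are coprime, the two recurrences determine $W_k$ modulo $m$ from the residues of the six preceding terms. Hence, the sequence is eventually periodic modulo $m$.

  The first columns of a point of index $k\ge2$ are $\pm(-W_{k-1}W_{k+1},W_k^2)$ and the analogous vector for $k+1$. Each second column runs through $2n+O(1)$ consecutive terms of its progression, so it equidistributes among the $m$ solutions of $pv-qu\equiv1\pmod m$. This proves (1) whenever the period divides $m'$.

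  By Lemma~\ref{lem:sizes}, we have $z_i=\Theta_{n_i}$ for $\Theta_j=(\Lambda_j-j)/(A-2)$. As $\Theta_{j+1}-2\Theta_j+\Theta_{j-1}=\Lambda_j$, the vector $(\Lambda_{j+1},\Lambda_j,\Theta_{j+1},\Theta_j)$ is obtained from $(1,0,0,0)$ by applying the $j$-th power of a matrix in $\GL_4(\Z[A])$. Thus (2) holds whenever $m'$ is divisible by $m$ and by $\#\GL_4(\Z/m\Z)$.
\end{proof}

\subsection{Limit measures}

For $L>0$, put $n_L=L^{3/4}$ and use the scaled variables
\[
  \kappa_1=\frac{k_1}{L^{1/2}},\qquad\kappa_2=\frac{k_2}{L^{1/4}},\qquad\nu=\frac{n_1}{n_L},\qquad\chi=n_L^{1/2}(n_2-\alpha n_1).
\]
Suppose that $L\to\infty$, that $(\kappa_1,\kappa_2,\nu)$ stays in a compact subset of $\R_{>0}^3$, and that $x_1=\Lambda_{n_1+1}(A)$ satisfies $\log x_1=L+O(1)$. Then $\log A=L^{1/4}/\nu+o(1)$. By~\eqref{eq:canonical}, the conditions~\eqref{eq:ineq-heights} are equivalent to $(\kappa_1,\kappa_2,\nu)$ lying in
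\begin{equation}\label{eq:region}
  \Rc=\{(\kappa_1,\kappa_2,\nu)\in\R_{>0}^3\mid1<\lambda\kappa_1^2<4,\ 2\kappa_1<\kappa_2^2<8\kappa_1,\ 2\lambda\kappa_2<\nu^{-1}<4\lambda\kappa_2\},
\end{equation}
except within distance $o(1)$ of the boundary. The set $\Rc$ is nonempty, open, and relatively compact in $\R_{>0}^3$, and its boundary has measure zero.

For $\eta>0$, let $\mu_{L,\eta}$ be the measure that assigns the mass $\omega_\alpha\nu^\gamma$ to each point of $S_\alpha$ with $L<\log x_1\le L+\eta$.

\begin{prop}\label{prop:measure}
  There is a measure $\mu_{\alpha,\gamma}$ on $\Zhat^{23}$ of total mass
  \begin{equation}\label{eq:mass}
    \frac{128}{F'(\alpha)}\int_{\Rc}\nu^{\gamma-2}\,\df\kappa_1\,\df\kappa_2\,\df\nu
  \end{equation}
  such that, for each fixed $\eta>0$, the measures $\mu_{L,\eta}$ converge weakly to $\eta\mu_{\alpha,\gamma}$ as $L\to\infty$.
\end{prop}

\begin{proof}
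  Let $\Phi$ be a function on $\Zhat^{23}$ that factors through reduction modulo $m$, and let $m'$ be as in Lemma~\ref{lem:congruences}. By Lemma~\ref{lem:sizes}, a point in the support of $\mu_{L,\eta}$ is determined by $(k_1,k_2,n_1,n_2,A)$ and an element of $C(k_1,n_1)\times C(k_2,n_1)$, and $(\kappa_1,\kappa_2,\nu)$ lies in a fixed compact subset of $\R_{>0}^3$. Conversely, for large $L$, data of this size define a point in the support if $L<\log\Lambda_{n_1+1}(A)\le L+\eta$ and if~\eqref{eq:ineq-heights} and~\eqref{eq:ineq-alpha} hold, because~\eqref{eq:ineq-pell} is then automatic. Restrict the five integer parameters to fixed classes modulo $m'$.

  By~\eqref{eq:Ckn} and Lemma~\ref{lem:congruences}, the sum of $\Phi$ over $C(k_1,n_1)\times C(k_2,n_1)$ is $256n_1^4(\overline\Phi+o(1))$, where $\overline\Phi$ depends only on $\Phi$ and the five classes. By~\eqref{eq:pell-size}, the condition on $\log x_1$ restricts $A$ to an interval on which $A\sim\exp(L/n_1)$, of length asymptotic to $\eta\exp(L/n_1)/n_1$. This length tends to infinity, so the sum of $1/A$ over the given class is asymptotic to $\eta/(m'n_1)$. In view of~\eqref{eq:weight}, each quadruple $(k_1,k_2,n_1,n_2)$ that satisfies~\eqref{eq:ineq-alpha} and has $(\kappa_1,\kappa_2,\nu)\in\Rc$ contributes
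  \begin{equation}\label{eq:quadruple}
    \frac{256\eta}{m'}(\overline\Phi+o(1))\,\theta\,\nu^{\gamma-3/2}n_L^{-3/2},
  \end{equation}
  except within distance $o(1)$ of the boundary of $\Rc$, where the contribution is $O(n_L^{-3/2})$.

  It remains to sum over the quadruples. By Roth's theorem, among any $n$ consecutive multiples of $\alpha$, the number that lie in a given arc $I\subset\R/\Z$ is $n|I|+O_\varepsilon(n^\varepsilon)$, uniformly in $I$ \cite[Ch.~2, Thm.~3.2 and Ex.~3.1]{KN74}. Write $n_i=r_i+m'j_i$ and apply this to $\alpha j_1$. We find that the number of pairs $(n_1,n_2)$ in the given classes for which $(\nu,\chi)$ lies in a fixed rectangle $I_1\times I_2$ is
  \begin{equation}\label{eq:pairs}
    m'^{-2}|I_1||I_2|\,n_L^{1/2}+O(n_L^\varepsilon).
  \end{equation}
  The points $(\kappa_1,\kappa_2)$ form a grid of density $n_L/m'^2$, and $\theta\sim F'(\alpha)\nu^{1/2}\chi$. The sum of~\eqref{eq:quadruple} is thus a Riemann sum with limit
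  \[
    \frac{256\eta\overline\Phi}{m'^5}\int_\Rc\nu^{\gamma-3/2}\int_0^{1/(F'(\alpha)\nu^{1/2})}F'(\alpha)\nu^{1/2}\chi\,\df\chi\,\df\kappa_1\,\df\kappa_2\,\df\nu,
  \]
  which is $\eta\overline\Phi/m'^5$ times~\eqref{eq:mass}. After summing over the classes, we see that $\eta^{-1}\int\Phi\,\df\mu_{L,\eta}$ has a limit that is independent of $\eta$. This limit is a positive linear functional on the locally constant functions, so it defines the required measure.
\end{proof}

\subsection{Closed subvarieties}

Let $X\subset\A^d$ be geometrically integral. Consider a family of measures of bounded mass on $X(\Z)$ that depends on parameters tending to infinity. Call it \emph{diffuse} if, for every $D$, the mass of $\{G=0\}$ tends to $0$ uniformly in all polynomials $G$ over $\Q$ of degree at most $D$ that are nonzero on $X$.

Products of diffuse families are diffuse. Indeed, a polynomial that is nonzero on $X\times X'$ can be written there as $\sum_iG_i(\bx)G_i'(\bx')$, with factors of no larger degree, with $G_1$ nonzero on $X$, and with the $G_i'$ linearly independent on $X'$. Its specialization at any $\bx$ with $G_1(\bx)\ne0$ is nonzero on $X'$.

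\begin{lemma}\label{lem:compactness}
  Let $\mu_j\to\mu$ be weakly convergent probability measures on a compact metric space. Let $\mathcal V$ be a finite-dimensional real normed space of continuous functions whose nonzero elements vanish only on $\mu$-null sets. For every $\varepsilon>0$, there is a $\delta>0$ such that, for all large $j$, every nonzero $G\in\mathcal V$ satisfies $\mu_j(|G|\le\delta\norm G)\le\varepsilon$.
\end{lemma}

\begin{proof}
  Otherwise, there are $j_i\to\infty$ and $G_i$ of norm $1$ with $\mu_{j_i}(|G_i|\le1/i)>\varepsilon$. We may assume that $G_i$ converges uniformly to some $G\ne0$. Then the closed set $\{|G|\le\delta\}$ has $\mu$-measure at least $\varepsilon$ for every $\delta>0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:C-diffuse}
  The uniform probability measures on $\bigcup_{1\le k\le k_0}C(k,n)$ are diffuse on $C$ as $k_0,n\to\infty$.
\end{lemma}

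\begin{proof}
  Let $G$ be nonzero on $C$ and of degree at most $D$; implied constants may depend on $D$. With $x=p/q$, we have
  \[
    p=xq,\qquad u=\tau xq-\frac1{q(1+x^2)},\qquad v=\tau q+\frac{x}{q(1+x^2)},
  \]
  and similarly for the second matrix. Hence, $G/((1+x^2)(1+x'^2))^D$ is a polynomial of degree at most $D$ in $\tau$ and $\tau'$. Pick one of its nonzero coefficients. It has the form
  \begin{equation}\label{eq:coefficient}
    \sum_{|i|,|j|\le D}G_{ij}\,q^iq'^j,
  \end{equation}
  where the $G_{ij}$ lie in a finite-dimensional space of rational functions on $E$ without real poles that depends only on $D$. If~\eqref{eq:coefficient} does not vanish at given first columns, then $G$ vanishes for only $O(n)$ choices of the second columns.

  The multiples of $P$ equidistribute with respect to the Haar measure on their closure in $E(\R)$, which has no atoms. By Lemma~\ref{lem:compactness}, after discarding a proportion $\varepsilon$ of the indices $k\le k_0$, we may assume that $x,x'\ll_\varepsilon1$ and $|G_{ij}(kP)|\asymp_\varepsilon\norm{G_{ij}}$. By~\eqref{eq:canonical}, the logarithm of the absolute value of a nonzero term of~\eqref{eq:coefficient} is then
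  \[
    \log\norm{G_{ij}}+\tfrac\lambda2\bigl(ik^2+j(k+1)^2\bigr)+O_\varepsilon(1).
  \]
  If the sum vanishes, then its two largest terms have comparable size. This confines one of finitely many nonconstant integer polynomials in $k$ to an interval of length $O_\varepsilon(1)$, which leaves $O_\varepsilon(1)$ values of $k$.
\end{proof}

\begin{prop}\label{prop:diffuse}
  The measures $\mu_{L,1}$ are diffuse on $Y$ as $L\to\infty$.
\end{prop}

\begin{proof}
  Let $c_0$ be a large constant. Define a probability measure on $T(\Z)$ as follows. Choose $(n_1,n_2)$ uniformly subject to $c_0^{-1}\le\nu\le c_0$ and $0<\chi\le c_0$. Then choose $A$ uniformly subject to $L<\log\Lambda_{n_1+1}(A)\le L+1$, and take the point with $(x_i,y_i)=(\Lambda_{n_i+1},\Lambda_{n_i})$ and $z_i=(y_i-n_i)/(A-2)$. On the two copies of $C$, take the measures of Lemma~\ref{lem:C-diffuse} with $n=c_0n_L$ and with $k_0=c_0L^{1/2}$ and $k_0=c_0L^{1/4}$, respectively. By~\eqref{eq:Ckn} and~\eqref{eq:pairs}, the product of these three measures gives each point in the support of $\mu_{L,1}$ a mass of order $n_L^{-9/2}/A$. By~\eqref{eq:weight}, a constant multiple of it dominates $\mu_{L,1}$. It therefore suffices to show that the measures on $T$ are diffuse.

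  The formulas
  \[
    A=\beta+\beta^{-1},\quad x_i=\frac{\beta\xi_i-\beta^{-1}\xi_i^{-1}}{\beta-\beta^{-1}},\quad y_i=\frac{\xi_i-\xi_i^{-1}}{\beta-\beta^{-1}},\quad z_i=\frac{y_i-n_i}{A-2}
  \]
  define a dominant rational map from the space of $(\beta,\xi_1,\xi_2,n_1,n_2)$ to $T$. Our points are obtained for $\beta>1$ and $\xi_i=\beta^{n_i}$. If $G$ has bounded degree and is nonzero on $T$, then clearing denominators turns the equation $G=0$ at our points into
  \begin{equation}\label{eq:fewnomial}
    \sum_{i,i_1,i_2}G_{i,i_1,i_2}(n_1,n_2)\,\beta^{i+i_1n_1+i_2n_2}=0.
  \end{equation}
  Here, the indices are bounded, and the $G_{i,i_1,i_2}$ are polynomials over $\Q$ of bounded degree, not all zero. Since $n_2/n_1\to\alpha\notin\Q$, the exponents are pairwise distinct for large $L$.

  Scale one nonzero $G_{i,i_1,i_2}$ to have coprime integer coefficients. It has $O(l)$ zeros modulo any prime $l$. By~\eqref{eq:pairs}, it vanishes at $(n_1,n_2)$ with probability $O(1/l)$ once $L$ is large in terms of $l$, so this probability tends to $0$ uniformly. For the remaining pairs, Descartes' rule of signs shows that~\eqref{eq:fewnomial} has $O(1)$ positive roots $\beta$, while the number of choices of $A$ tends to infinity.
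\end{proof}

\section{Counting}

\subsection{The points on a fiber}

Keep the notation of Section~\ref{sec:spheres}, and denote the fiber of $U$ above $\bx$ by $U_\bx$.

\begin{prop}\label{prop:fiber}
  There is a continuous function $\Sf\colon\Zhat^d\to\R_{>0}$ such that
  \[
    \#U_\bx(\Z)=(\Sf(\bx)+o(1))\,\frac{\phi(\bx)}{\psi(\bx)}f(\bx)^K
  \]
  for $\bx\in\Sigma$ as $h(\bx)\to\infty$.

  Assume that $X$ is smooth and geometrically integral, and let $G$ be a polynomial over $\Q$ of degree at most $D$ that is nonzero on $U$. Then there is a polynomial $G_0$ over $\Q$ of degree $O_D(1)$, nonzero on $X$, with the following property. For $\bx\in\Sigma$ with $G_0(\bx)\ne0$, the proportion of $U_\bx(\Z)$ on which $G$ vanishes tends to $0$ as $h(\bx)\to\infty$, uniformly in $G$.
\end{prop}

\begin{proof}
  By Jacobi's formula, an odd integer $s>0$ is a sum of eight squares in $16s^3\sigma(s)$ ways, where $\sigma(s)=\sum_{j\mid s}j^{-3}$. The function $\sigma$ extends continuously to $\Zhat$, with values in $[1,\zeta(3)]$. Thus
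  \[
    \#U_\bx(\Z)=16^{r+1}\prod_{i=1}^rs_i^3\sigma(s_i)\sum_{|w|<M/\Delta}s_{r+1}^3\sigma(s_{r+1}).
  \]
  We have $M/\Delta\to\infty$ by Lemma~\ref{lem:U}, and $\sigma(s_{r+1})$ is a uniformly continuous function of $(\bx,w)\in\Zhat^{d+1}$. Splitting $w$ into residue classes, we see that the last sum is asymptotic to
  \[
    (2e_{r+1}h^2M^2)^3\,\frac M\Delta\int_{-1}^1(1-\xi^2)^3\,\df\xi\int_{\Zhat}\sigma(s_{r+1}(\bx,w))\,\df w.
  \]
  By the definitions of $M$ and $\Delta$, we have $(s_1\cdots s_r)^3h^6M^7/\Delta=\phi f^K/\psi$. This proves the first statement, with
  \begin{equation}\label{eq:singular-series}
    \Sf(\bx)=\frac{16^{r+3}e_{r+1}^3}{35}\prod_{i=1}^r\sigma(s_i(\bx))\int_{\Zhat}\sigma(s_{r+1}(\bx,w))\,\df w.
  \end{equation}

  Using the equations of $U$, rewrite $G$ as a polynomial in $w,\bv_1,\dots,\bv_{r+1}$ that has degree at most $1$ in the last coordinate of each $\bv_i$ and whose coefficients are polynomials in $\bx$. Its total degree is $O_D(1)$. Let $G_0$ be a coefficient that is nonzero on $X$, and let $G_0(\bx)\ne0$. Choose a point of $U_\bx(\Z)$ uniformly at random, and substitute its coordinates $\bv_1,\dots,\bv_r,w,\bv_{r+1}$ in this order. We claim that at each step, a nonzero polynomial stays nonzero with probability $1-o(1)$.

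  For $w$, only $O_D(1)$ values have to be avoided, and each has probability $O(\Delta/M)$. For $\bv_i$, we have to avoid the zeros of a nonzero polynomial of degree at most $1$ in the last coordinate. Such a polynomial does not vanish identically on the real sphere $\norm{\bv_i}^2=s_i$. As $s_i\ge h^2\to\infty$, the integral points on this sphere equidistribute after rescaling to the unit sphere \cite[Ch.~11]{Iwa97}. The claim follows from Lemma~\ref{lem:compactness}, applied to the polynomial functions of bounded degree on the unit sphere.
\end{proof}

\subsection{Positive exponents: the asymptotic formula}\label{sec:positive}

We first treat algebraic numbers $a\in(0,1)$ and $b$ that are both irrational. Put $\gamma=4b/3$ and $a'=\gamma-\lfloor\gamma\rfloor$, an irrational algebraic number in $(0,1)$. Let $X=Y\times Y$, and write $x_1'$ and $x_2'$ for the coordinates $x_1$ and $x_2$ on the second factor. Apply the construction of Section~\ref{sec:spheres} to
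\begin{gather*}
  \Sigma=\{(\by,\by')\in S_a\times S_{a'}\mid n_1<x_1'<2n_1+1\},\\
  h=x_1,\qquad f=x_2,\qquad\frac\phi\psi=\omega_a(\by)\,\omega_{a'}(\by')\,n_1^{\lfloor\gamma\rfloor}x_2'.
\end{gather*}
The assumptions~\eqref{eq:assumptions} follow from Lemma~\ref{lem:sizes} and from the bound
\begin{equation}\label{eq:f-lower}
  x_2\ge A^{n_2/2}\ge x_1^{n_2/(2n_1)},
\end{equation}
which holds on $S$ by~\eqref{eq:pell-size}. Denote the resulting smooth, geometrically integral variety by $U_{a,b}$.

\begin{prop}\label{prop:basic}
  We have $N_{U_{a,b}}(B)\sim cB^a(\log B)^b$ with
  \begin{equation}\label{eq:constant}
    c=\frac{2^{a'}-1}{aa'K^{b+1}}\int\Sf\,\df(\mu_{a,\gamma}\times\mu_{a',0})>0.
  \end{equation}
  The uniform probability measures on the integral points of height at most $B$ are diffuse on $U_{a,b}$.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:U} and Proposition~\ref{prop:fiber},
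  \begin{equation}\label{eq:sum-over-fibers}
    N_{U_{a,b}}(B)=\sum_{\substack{\by\in S_a\\x_1^K\le B}}\omega_a\,n_1^{\lfloor\gamma\rfloor}x_2^K\sum_{\substack{\by'\in S_{a'}\\n_1<x_1'\le2n_1}}\omega_{a'}\,x_2'\,(\Sf(\by,\by')+o(1))+O(1),
  \end{equation}
  where $o(1)$ refers to $x_1\to\infty$. Divide the range of $\log x_1'$ into intervals of a small fixed length $\eta$. On the interval $(L,L+\eta]$, we have $x_2'=\exp(a'L)(1+O(\eta)+o(1))$ by~\eqref{eq:power}. Applying Proposition~\ref{prop:measure} and then letting $\eta\to0$, we find that the inner sum is
  \[
    \left(\frac{2^{a'}-1}{a'}\,\Phi(\by)+o(1)\right)n_1^{a'},\qquad\text{where }\Phi(\by)=\int\Sf(\by,\cdot)\,\df\mu_{a',0}.
  \]
  This is uniform in $\by$ because $\Sf$ is uniformly continuous.

  The outer sum is treated in the same way. If $L<\log x_1\le L+\eta$, then
  \[
    n_1^\gamma x_2^K=\nu^\gamma L^b\exp(aKL)(1+O(\eta)+o(1)).
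  \]
  Proposition~\ref{prop:measure} therefore yields
  \[
    \sum_{\substack{\by\in S_a\\x_1^K\le B}}\omega_a\,n_1^\gamma x_2^K\,\Phi(\by)
    \sim\int\Phi\,\df\mu_{a,\gamma}\int_1^{(\log B)/K}L^b\exp(aKL)\,\df L.
  \]
  The last integral is asymptotic to $B^a(\log B)^b/(aK^{b+1})$, which proves the formula. The constant is positive by~\eqref{eq:mass} and~\eqref{eq:singular-series}.

  Let $G$ be nonzero on $U_{a,b}$ and of bounded degree. By Proposition~\ref{prop:fiber}, it suffices to bound the contribution to~\eqref{eq:sum-over-fibers} of the zeros of a polynomial $G_0$ of bounded degree that is nonzero on $Y\times Y$. There is a polynomial $G_1$ of bounded degree, nonzero on $Y$, such that $G_0(\by,\cdot)$ is nonzero on $Y$ whenever $G_1(\by)\ne0$. For these $\by$, the zeros of $G_0$ contribute $o(n_1^{a'})$ to the inner sum by Proposition~\ref{prop:diffuse}. By the same proposition, the zeros of $G_1$ contribute $o(B^a(\log B)^b)$ to the outer sum. Both estimates are uniform in $G$.
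\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $a>0$]
  Choose an integer $l>a$ and a real algebraic number $\delta\notin\Q(a,b)$ with $0<\delta<a/(2l)$. The four numbers $a_\pm=a/(2l)\pm\delta$ and $b_\pm=b/(2l)\pm\delta$ are irrational, and $a_\pm\in(0,1)$. Let
  \begin{equation}\label{eq:product}
    U=(U_{a_+,b_+}\times U_{a_-,b_-})^l.
  \end{equation}
  This variety is smooth and geometrically integral. The counting function of a product is the product of the counting functions, so $N_U(B)\sim cB^a(\log B)^b$ for some $c>0$. Since products of diffuse families are diffuse, every proper closed subset of $U$ contributes $o(N_U(B))$.
\end{proof}

\subsection{Exponent zero: powers of the logarithm}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $a=0$]
  Let $U$ be the variety~\eqref{eq:product} for the pair of exponents $(b,b)$. Let $t$ now denote the sum of the coordinates called $t$ on its $2l$ factors. On $U(\Z)$, we have $t\ge2$ and $t\asymp H$ by Lemma~\ref{lem:U}. Divide these $2l$ coordinates by $R$. By Proposition~\ref{prop:basic}, their joint distribution over the points of height at most $R$ converges to the product of the measures $\df(\xi^{a_\pm})$ on $[0,1]$. The simplex on which their sum is at most $1$ has positive measure and a boundary of measure zero. Hence, there is a $c_0>0$ such that the number of points with $t\le R$ is asymptotic to $c_0(R\log R)^b$, that is,
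  \begin{equation}\label{eq:t-log-t}
    \#\{\bu\in U(\Z)\mid t\log t\le R\}\sim c_0R^b.
  \end{equation}
  The left-hand side is $O(R^b)$ for all $R>0$.

  Let $U'\subset U\times\A^3$ be defined by
  \[
    x^2-(2t+2)xy+y^2=1,\qquad y=t(2z+1).
  \]
  Its fibers over $U$ are smooth curves, also where $t=0$, and the generic one is geometrically integral. Hence, $U'$ is smooth over $U$ and geometrically integral. By~\eqref{eq:index} with $A=2t+2$, the integral points above $\bu\in U(\Z)$ are given by
  \[
    (x,y)=\pm(\Lambda_{jt+1},\Lambda_{jt})\qquad\text{for odd }j\in\Z.
  \]
  By~\eqref{eq:pell-size}, their heights satisfy $\log H\asymp|j|t\log t$, and $\log H\sim|j|t\log t$ as $t\to\infty$. For a fixed $j$ and a fixed sign, \eqref{eq:t-log-t} shows that the number of points of height at most $B$ is asymptotic to $c_0(\log B/|j|)^b$. It is $O((\log B/|j|)^b)$ uniformly in $j$. As $b>1$, dominated convergence gives
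  \[
    N_{U'}(B)\sim4(1-2^{-b})\zeta(b)\,c_0(\log B)^b.
  \]

  A proper closed subset $Z\subset U'$ has dimension at most $\dim U$. Hence, some integer polynomial $G(\bu,y)$ vanishes on $Z$ but not on $U\times\A^1$. If $G(\bu,\cdot)\ne0$, its roots are at most $t^{O(1)}$ in absolute value, whereas $|y|\ge2^{t-1}$ on $U'(\Z)$. Thus $Z(\Z)$ lies above a proper closed subset of $U$. For this subset, the count in~\eqref{eq:t-log-t} is $o(R^b)$, and the same summation gives $N_Z(B)=o((\log B)^b)$.
\end{proof}

\subsection{Arbitrary exponents}

We now replace the conditions~\eqref{eq:ineq-alpha} by a Diophantine equation. Write $\N=\{0,1,2,\dots\}$.

\begin{theorem}[{\cite{OAI26}; see also \cite[Thm.~1.1]{CO26}}]\label{thm:single-fold}
  For every recursively enumerable set $\mathcal A\subset\N^n$, there is an integer polynomial $G$ in $n+m$ variables such that, for $\bx\in\N^n$, the equation $G(\bx,\bw)=0$ has exactly one solution $\bw\in\N^m$ if $\bx\in\mathcal A$ and none otherwise.
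\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
  Clearly, (2) implies (1). If (1) holds, then $a\ge0$, and $a$ is the upper limit of the computable sequence $\lfloor\log_2(1+N_V(2^j))\rfloor/j$. This gives (3).

  Assume (3). We first find a closed subvariety $U$ with $a(U)=a$. A point has exponent $0$, and taking a product with $\A^1$ raises the exponent by $1$, so we may assume that $0<a<1$. Write $a=\limsup r_j$ for a computable sequence of rational numbers. After truncating, we may assume that $r_j\in[\delta,1-\delta]$ for some $\delta>0$. Apply Theorem~\ref{thm:single-fold} to the set of $(j,l,l')\in\N^3$ such that $l/l'$ is the reduced form of $r_j$. Let $X\subset Y\times\A^{3+m}$ be defined by
  \begin{equation}\label{eq:X-computable}
    G(j,l,l',\bw)=0,\qquad n_1=j+l+l'+w_1+\dots+w_m.
  \end{equation}
  Let $\Sigma\subset X(\Z)$ consist of the points above $S$ whose new coordinates exceed $-1$ and satisfy $-1<l'n_2-ln_1<l'$. The last condition says that $n_2=\lceil r_jn_1\rceil$. By Lemma~\ref{lem:sizes} and~\eqref{eq:f-lower}, the assumptions~\eqref{eq:assumptions} hold for $h=x_1$, $f=x_2$, and $\phi=\psi=1$. By Lemma~\ref{lem:U} and Proposition~\ref{prop:fiber}, the resulting variety $U$ satisfies
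  \begin{equation}\label{eq:N-computable}
    1+N_U(B)\asymp1+\sum_{\bx\in\Sigma,\ x_1^K\le B}x_2^K.
  \end{equation}

  By Lemma~\ref{lem:sizes}, there are $\exp(O((\log B)^{1/4}))$ possibilities for $A$ in this sum and $(\log B)^{O(1)}$ for the remaining data, so the sum has $B^{o(1)}$ terms. Each $j$ determines $n_1$, so it occurs for only finitely many points of $\Sigma$. Hence, $j\to\infty$ as $x_1\to\infty$, and $x_2=x_1^{r_j+o(1)}$ by~\eqref{eq:pell-size}. It follows that $a(U)\le a$.

  Conversely, every large $j$ occurs. Indeed, $j$ determines $n_1\ge j$ and $n_2$, and $0<n_2<n_1$ if $j$ is large. Fix a point $(\kappa_1,\kappa_2,\nu)$ of the region~\eqref{eq:region}, and put
  \begin{equation}\label{eq:choice}
    L=(n_1/\nu)^{4/3},\quad A=\lfloor\exp(L/n_1)\rfloor,\quad k_1=\lfloor\kappa_1L^{1/2}\rfloor,\quad k_2=\lfloor\kappa_2L^{1/4}\rfloor.
  \end{equation}
  Then $\log\Lambda_{n_1+1}(A)=L+o(1)$. For large $j$, these data and any element of $C(k_1,n_1)\times C(k_2,n_1)$ define a point of $\Sigma$. Taking $B=x_1^K$ in~\eqref{eq:N-computable} gives $N_U(B)\ge B^{r_j+o(1)}$. Thus $a(U)=a$.

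  Finally, for any $a$ as in (3), let $U$ be minimal among the closed subvarieties with exponent $a$ of a suitable affine space. The exponent of a finite union is the maximum of the exponents, so $U$ is irreducible. By minimality, $U(\Z)$ is dense in $U$, so $U$ is geometrically integral. If $V\subset U$ is open and nonempty, then $a(U\setminus V)<a$, and hence $a(V)=a$. This proves (2).
\end{proof}

\begin{remark}
  If $a\ge0$ is computable, there is a possibly reducible closed subvariety $U$ with $N_U(B)=B^{a+o(1)}$. To see this for $0<a<1$, choose $r_j$ increasing to $a$, and replace the second equation in~\eqref{eq:X-computable} by the condition that $n_1$ exceed its right-hand side. The upper bound holds since $r_j\le a$. Each fixed $j$ now occurs with every large $n_1$, so~\eqref{eq:choice} gives the lower bound for all large $B$. This variant does not need the uniqueness of $\bw$, so the classical Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat93} suffices for it.
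\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:dirichlet}]
  Let $U\subset\A^d$ be closed with $a(U)=2a$, and let $G$ be the sum of the squares of integer polynomials defining it. Put $F_0=1+x_1^2+\dots+x_d^2$ and $F=F_0+GF_0^l$ for an integer $l>d/(2a)$. Then
  \[
    \#\{\bx\in\Z^d\mid F(\bx)\le B\}=\#\{\bx\in U(\Z)\mid F_0(\bx)\le B\}+O(B^{d/(2l)}).
  \]
  Since $F_0\asymp H^2$, this function has growth exponent $a$, which is therefore the abscissa of convergence.
\end{proof}

\end{document}
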